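\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hu}{{\mathcal H}^1}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Dir}{{\rm S}}
\newcommand{\Nor}{{\rm D}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title{An elementary analysis of piecewise rigidity\\ and opening cracks on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Braides and Gelli on orientation-preserving Lennard-Jones systems on the triangular lattice. In the surface scaling, limit deformations are piecewise rigid and the energy is bounded below by an anisotropic Griffith energy. The bound is attained on a class of opening cracks, and it can be attained only where the crack opens. The proof rests on an identity for the reciprocals of the complex difference quotients on a single triangle. It needs textbook facts on $BV$ functions, but no rigidity theorem, no quasiconvexity and no compactness theorem in $SBV$. The same identity gives the stronger necessary condition that Braides and Gelli conjectured.
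\end{abstract}

\section*{Introduction}

This paper concerns the passage from a planar system of atoms to a continuum fracture energy. The atoms are labelled by the nodes of a triangular lattice of spacing $\e$, and a deformation $u$ has energy
$$
E_\e(u)=\sum_{|j-k|=\e}\e\,J\Bigl(\frac{|u(j)-u(k)|}{\e}\Bigr),
$$
where $J\ge0$ is of Lennard-Jones type and vanishes at $1$. Nearest neighbours do not detect a fold of the lattice. Following Friesecke and Theil \cite{FT}, one therefore requires each lattice triangle to keep its orientation. Cleavage in this kind of model was studied by Friedrich and Schmidt \cite{FS}. For large deformations, the main result of Braides and Gelli \cite{BG} (see also \cite{BG2}) has three parts:

$\bullet$ bounded sequences with bounded energy have piecewise rigid limits, and their energy is asymptotically at least $\F(u)=\int_{S_u}\varphi(\nu_u)\,d\Hu$, with $\varphi$ a hexagonal norm (Propositions 3.1 and 3.5 there, Proposition \ref{comp} here);

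$\bullet$ this bound is optimal on polygonal cracks satisfying an opening condition (Propositions 4.1--4.4 there, Propositions \ref{up} and \ref{up2} here);

$\bullet$ where the bound is attained, $\langle u^+-u^-,R^\pm\nu_u\rangle\ge0$, with $R^\pm$ the rotations on the two sides of the crack (Proposition 6.1 there, Proposition \ref{nec} here).

\noindent Numbering and comparisons refer throughout to the arXiv text of \cite{BG}.

The original proof of the first part uses Ambrosio's compactness and quasiconvex semicontinuity theorems in $SBV$ and the quasiconvex envelope of ${\rm dist}^2(\cdot,SO(2))$. It then applies the piecewise rigidity theorem of Chambolle, Giacomini and Ponsiglione \cite{CGP}, which depends on the estimate of Friesecke, James and M\"uller \cite{FJM}. For related multi-well lattice energies, Kitavtsev, Lauteri, Luckhaus and R\"uland \cite{KLLR} avoid \cite{CGP} by using rigidity estimates for incompatible fields (M\"uller, Scardia and Zeppieri \cite{MSZ}, Lauteri and Luckhaus \cite{LL}), which again build on \cite{FJM}. The third part is proved in \cite{BG} by constructing a chain of broken triangles with a percolation-type argument and applying a closure theorem for traces \cite{ABG}.

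We replace these tools by the following observation. Regard the difference quotients $a_1,a_2,a_3$ of $u$ along the sides of a triangle, and the outer normals $n_1,n_2,n_3$, as complex numbers. Since the triangle and its image both close up, $\sum n_k=\sum a_kn_k=0$. If the $a_k$ are near a rotation $r$, a first-order expansion of $1/a$ gives
$$
\sum_k \frac{n_k}{a_k}=O\bigl(\max_k|a_k-r|^2\bigr).
$$
The error is quadratic, so the energy controls it. Thus the discrete form $a\,dz$ is closed, and $a^{-1}dz$ is closed up to the energy. As $1/r=\bar r$, these two facts control all the derivatives of the rotation field. They also identify the rotation of the bonds along the lips of a minimal crack, and this proves the conjecture in \cite[Remark 6.2]{BG}.

Several other ingredients are borrowed. The splitting into good and bad triangles, the slicing along lattice directions, the recovery by sampling and the blow-up at a jump point are all in \cite{BG}. Estimate \eqref{d} is standard (see e.g.\ \cite{LPS}). Estimate \eqref{curl} is the curl estimate of \cite{CGP}, of which we give a short planar proof. That the curl of a rotation field determines its gradient is well known \cite{NM,AG}. Taking reciprocals along edges recalls the discrete Christoffel dual of Bobenko and Pinkall \cite{BP}, and our use of it is in the spirit of the entropies of \cite{DKMO}.

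One point in the statements needs care. The upper estimates of \cite{BG} tacitly use that the closure of the crack meets $\partial\Omega$ in a set of zero length. We make this explicit, and show in the Appendix that it cannot be omitted.

\section{Notation and preliminary results}

We identify $\mathbb R^2$ with $\C$ and $SO(2)$ with the unit circle, and write $\langle z,w\rangle={\rm Re}(z\bar w)$. All other products are complex products. The gradient of a real function is $\nabla\phi=\partial_1\phi+i\partial_2\phi$, and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Constants $C$ do not depend on $\e$.

For $u\in BV$ we denote by $S_u$, $\nu_u$ and $u^\pm$ the jump set, its normal (pointing to the $+$ side) and the traces. The diffuse part $\widetilde Du$ of the derivative is the sum of its absolutely continuous and Cantor parts. It vanishes on sets of finite length. We use the compact embedding of $BV$ in $L^1_{\rm loc}$ and the following facts from \cite{AFP} (Section 3.11 and Theorems 3.96, 4.17, 4.23).

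\begin{theorem}\label{bv}
Let $A\subset\C$ be open and let $u\in BV_{\rm loc}(A;\mathbb R^d)$ be bounded.

{\rm(a)} Let $|\eta|=1$. For almost every line $\ell$ parallel to $\eta$, the restriction $u|_\ell$ is locally $BV$, with jump set $S_u\cap\ell$. The absolutely continuous, Cantor and jump parts of $D_\eta u$ are the integrals over $\ell$ of those of $D(u|_\ell)$, and
$$
\int\#(S_u\cap\ell)\,d\ell=\int_{S_u}|\langle\nu_u,\eta\rangle|\,d\Hu .
$$

{\rm(b)} If $f\in C^1$, then $\widetilde D(f(u))=\nabla f(u)\widetilde Du$, where $u$ is the precise representative.

{\rm(c)} If $\widetilde Du=0$ and $\Hu(S_u)<+\infty$, then the level sets of $u$ form a Caccioppoli partition of $A$; i.e., a countable partition, up to null sets, with finite total perimeter in $A$. Its interfaces coincide with $S_u$ up to $\Hu$-null sets. At $\Hu$-almost every point of $S_u$, two of its sets blow up to complementary half-planes.
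\end{theorem}

\section{Setting of the problem}

Let $\Omega\subset\C$ be bounded and open, and let $L_\e=\e(\Z+e^{i\pi/3}\Z)$. The lattice directions are the sixth roots of unity, $\Dir=\{\pm\eta^1,\pm\eta^2,\pm\eta^3\}$, and $\Nor=i\Dir$ is the set of \emph{coordinate normals}. A \emph{bond} is a segment of length $\e$ joining two nodes, and a \emph{triangle} is a closed triangle bounded by three bonds. Only bonds and triangles contained in $\Omega$ are considered.

A map $u:L_\e\cap\Omega\to\C$ is identified with a function on $\Omega$ that interpolates it affinely on each triangle. For a bond $e=[j,k]$ we set
$$
a_e=\frac{u(k)-u(j)}{k-j}\in\C ,
$$
which does not depend on the order of $j$ and $k$. The map is \emph{admissible} if $\det\nabla u>0$ on every triangle. For a triangle with side $e=[j,k]$ and third vertex $l$, this means
\begin{equation}\label{det}
\langle u(l)-u(j),\,a_en\rangle>0,
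\end{equation}
where $n$ is the unit normal to $e$ pointing towards $l$. The energy is
$$
E_\e(u)=\sum_e\e J(|a_e|)
$$
for admissible $u$, and $+\infty$ otherwise. As in \cite{BG}, $J\ge0$ is continuous on $(0,+\infty)$ and satisfies

(i) $J(1)=0$, $J(0)=J(0+)=+\infty$, and $J(t)\to J_\infty\in(0,+\infty)$ as $t\to+\infty$;

(ii) for every $M$ there is $c_M>0$ with $J(t)\ge c_M(t-1)^2$ for $t\le M$.

\noindent We write $u_\e\to u$ if $u_\e$ is bounded in $L^\infty(\Omega)$ and converges to $u$ in $L^1(\Omega)$. All $\Gamma$-limits refer to this convergence. The limit energy is
$$
\F(u)=\int_{S_u}\varphi(\nu_u)\,d\Hu,\qquad
\varphi(\nu)=\frac{2J_\infty}{\sqrt3}\sum_{k=1}^3|\langle\nu,\eta^k\rangle|
=\frac{4J_\infty}{\sqrt3}\max_k|\langle\nu,\eta^k\rangle| .
$$
The two expressions agree because, with suitable signs, $\eta^1+\eta^2+\eta^3=0$.

For a unit vector $\nu$ let
$$
\Nor(\nu)=\{n\in\Nor:\langle n,\nu\rangle>1/2\}.
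$$
This is $\{\nu\}$ if $\nu\in\Nor$, and otherwise the pair of coordinate normals adjacent to $\nu$. In both cases $\nu$ is a linear combination of the elements of $\Nor(\nu)$ in exactly one way, and the coefficients are positive.

\begin{definition}[opening condition]
Let $u$ be piecewise rigid, with rotations $R^\pm$ on the two sides of $S_u$ at $x$. The crack \emph{opens at $x$ with margin $\delta\ge0$} if
\begin{equation}\label{open}
\langle u^+(x)-u^-(x),R^\pm n\rangle\ge\delta\qquad\hbox{for all }n\in\Nor(\nu_u(x)).
\end{equation}
When no point is specified, this is required $\Hu$-almost everywhere on $S_u$.
\end{definition}

\section{Compactness and the lower bound}

Let $u_\e$ be admissible. A bond is \emph{good} if $\frac34\le|a_e|\le\frac54$, and a triangle is good if its three sides are. The other bonds and triangles are \emph{bad}. By (i) and (ii), $J(|a_e|)$ is bounded below by a positive constant on bad bonds. We begin with the computation on one triangle.

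\begin{lemma}\label{tri}
For each good triangle $T$ there is a rotation $r_T$ such that $d_T=\max_{e\subset T}|a_e-r_T|$ satisfies
\begin{equation}\label{d}
d_T^2\le C\sum_{e\subset T}J(|a_e|).
\end{equation}
Moreover, if $n_e$ are the outer normals of $T$, then
\begin{equation}\label{key}
\Bigl|\sum_{e\subset T}a_e^m\,n_e\Bigr|\le Cd_T^2\qquad\hbox{for }m=-1,0,1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_1,a_2,a_3$ be the three quotients and take $r=r_T=a_1/|a_1|$. A positively oriented triangle is determined by its side lengths up to a rigid motion, and the triangle inequalities are strict on $[\frac34,\frac54]^3$. By the law of cosines, $a_k/r$ is therefore a smooth function of $(|a_1|,|a_2|,|a_3|)$ on this cube. It equals $1$ at $(1,1,1)$, so (ii) gives \eqref{d}.

The counterclockwise sides of $T$ are the vectors $i\e n_e$, and their images are $i\e a_en_e$. Hence the sum in \eqref{key} vanishes for $m=0$ and $m=1$. The case $m=-1$ follows from these two and the identity
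$$
\frac1a=\frac2r-\frac a{r^2}+\frac{(a-r)^2}{r^2a}.
$$
\end{proof}

Let $G$ be the union of the good triangles and $n$ its outer normal. Set $r_\e=r_T$ on each good $T$ and $r_\e=0$ elsewhere, and let $a$ be the function equal to $a_e$ on each bond $e$. The next lemma says that we may integrate by parts on $G$ as if the rotation were constant.

\begin{lemma}\label{gg}
For $m=-1,0,1$ and every real Lipschitz function $\phi$ on $G$,
$$
\Bigl|\int_{\partial G}\phi\,a^mn\,d\Hu-\int_Gr_\e^m\,\nabla\phi\,dx\Bigr|
\le C\sum_{T\subset G}\Bigl(\e d_T^2\sup_T|\phi|+\e^2d_T\sup_T|\nabla\phi|\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\phi_T$ be the value of $\phi$ at the centre of $T$. By the divergence theorem,
$$
\int_{\partial T}\phi\,a^mn\,d\Hu-\int_Tr_T^m\nabla\phi\,dx
=\e\phi_T\sum_{e\subset T}a_e^mn_e+\int_{\partial T}(\phi-\phi_T)(a^m-r_T^m)\,n\,d\Hu .
$$
Use \eqref{key} and $|a^m-r_T^m|\le Cd_T$, and sum over $T$. On the left, the two contributions of a bond shared by good triangles cancel.
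\end{proof}

\begin{proposition}\label{comp}
Let $u_\e$ be bounded in $L^\infty(\Omega)$, with $\liminf_\e E_\e(u_\e)<+\infty$. Then a subsequence converges to a function $u\in SBV(\Omega;\C)$ with $\Hu(S_u)<+\infty$. There is a Caccioppoli partition $\{P_h\}$ of $\Omega$, with interfaces $S_u$, such that
$$
u(x)=R_hx+q_h\quad\hbox{on }P_h,\qquad R_h\in SO(2),\ q_h\in\C .
$$
Moreover, if $u_\e\to u$, then $\liminf_\e E_\e(u_\e)\ge\F(u)$.
\end{proposition}

\begin{proof}
We pass to a subsequence realizing the lower limit, and extract further subsequences without relabelling. By \eqref{d} and the Cauchy--Schwarz inequality,
\begin{equation}\label{bounds}
\#\{\hbox{bad triangles}\}\le\frac C\e,\qquad\sum_{T\subset G}\e d_T^2\le C,\qquad\sum_{T\subset G}\e^2d_T\le C\sqrt\e .
\end{equation}
Below, $A'\Subset A\Subset\Omega$ are arbitrary open sets and $\e$ is small.

\smallskip
\emph{Step 1: convergence of deformations and rotations.}
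We have $|\nabla u_\e|\le C$ on $G$, and $|\nabla u_\e|\le C/\e$ on the bad triangles, whose area is at most $C\e$. So $u_\e$ is bounded in $BV(A)$. Since it is also bounded in $L^\infty(\Omega)$, we may assume that $u_\e\to u\in BV_{\rm loc}(\Omega)$.

The set $\partial G\cap A$ is covered by sides of bad triangles, so its length is bounded. Apply Lemma \ref{gg} with $m=1$, and its complex conjugate with $m=-1$. This bounds both $\int r_\e\nabla\phi$ and $\int r_\e\overline{\nabla\phi}$, whence
\begin{equation}\label{weak}
\Bigl|\int r_\e\,\partial_k\phi\,dx\Bigr|\le C\|\phi\|_\infty+C\sqrt\e\,\|\nabla\phi\|_\infty
\qquad(\phi\in C^1_c(A),\ k=1,2).
\end{equation}
Adjacent good triangles satisfy $|r_T-r_{T'}|\le d_T+d_{T'}$, so \eqref{bounds} also gives $|Dr_\e|(A)\le C/\sqrt\e$. Fix $t\in(0,1)$ and let $\varrho$ be a standard mollifier at scale $t\sqrt\e$. The last bound, and \eqref{weak} tested with $\phi*\varrho$, give respectively
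$$
\|r_\e-r_\e*\varrho\|_{L^1(A')}\le Ct,\qquad |D(r_\e*\varrho)|(A')\le C/t .
$$
As $t$ is arbitrary, the sequence $r_\e$ is totally bounded in $L^1_{\rm loc}(\Omega)$, and we may assume that $r_\e\to r$. Then $|r|=1$ almost everywhere, and $r\in BV_{\rm loc}(\Omega)$ by \eqref{weak}.

\smallskip
\emph{Step 2: slicing.}
Fix $\eta\in\Dir$ and tile the plane by the cells $j+\e[0,1)\eta+\e[0,1)e^{i\pi/3}\eta$, $j\in L_\e$. On the cell of $j$ set
$$
w_\e=u_\e(j),\qquad\alpha_\e=a_{[j,j+\e\eta]} .
$$
If a cell consists of two good triangles $T,T'$, then $|w_\e-u_\e|\le C\e$ and $|\alpha_\e-r_\e|\le2(d_T+d_{T'})$ on it. By \eqref{bounds} we may assume that $w_\e\to u$ and $\alpha_\e\to r$ almost everywhere.

Fix $M>1$ and put $J_M=\inf_{t\ge M}J(t)>0$. For a line $\ell$ parallel to $\eta$, let $N_\e(\ell)$ count the cells that meet $A\cap\ell$ and have $|\alpha_\e|>M$. Let $N(\ell)=\liminf_\e N_\e(\ell)$. Cells have width $\sqrt3\e/2$, so Fatou's lemma gives
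\begin{equation}\label{fatou}
\frac{2J_M}{\sqrt3}\int N(\ell)\,d\ell\le\liminf_\e\sum_{e\parallel\eta}\e J(|a_e|).
\end{equation}
Thus, for almost every $\ell$ and along a subsequence depending on $\ell$, the counted cells shrink to a finite set $Z$ of at most $N(\ell)$ points. On a segment $[x,x+t\eta]\subset(A\cap\ell)\setminus Z$ we eventually have $|\alpha_\e|\le M$ and
$$
w_\e(x+t\eta)-w_\e(x)=\eta\int_0^t\alpha_\e(x+s\eta)\,ds+O(M\e).
$$
By dominated convergence, $u|_\ell$ is Lipschitz, with derivative $r\eta$, on each component of $(A\cap\ell)\setminus Z$. By Theorem \ref{bv}(a), $\widetilde D_\eta u=r\eta\,dx$ in $A$ and
$$
\int_{S_u\cap A}|\langle\nu_u,\eta\rangle|\,d\Hu\le\int N(\ell)\,d\ell .
$$
Insert this in \eqref{fatou}, sum over $\eta^1,\eta^2,\eta^3$, and let $M\to+\infty$ and $A\uparrow\Omega$. We obtain $\F(u)\le\liminf_\e E_\e(u_\e)$. In particular $\Hu(S_u)<+\infty$. Since $u$ is bounded, $u\in SBV(\Omega;\C)$, and its approximate gradient is the rotation $r$.

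\smallskip
\emph{Step 3: piecewise rigidity.}
Let $m_t(x)$ be the mean of $r$ on the square $Q_t(x)=x+[0,t]^2$. For small $t$ and almost every $x\in A'$,
$$
2it^2\,\bar\partial m_t(x)=\oint_{\partial Q_t(x)}r\,dz .
$$
This integral has modulus at most $4t$. For almost every $x$ such that $\partial Q_t(x)$ misses $S_u$, it is the sum of the increments of $u$ along the four sides, which is zero. Hence
$$
|\bar\partial m_t(x)|\le\frac2t\,\#\bigl(S_u\cap\partial Q_t(x)\bigr).
$$
By Theorem \ref{bv}(a), each side contributes at most $t\,\Hu(S_u\cap A)$ to the integral of this cardinality over $A'$. Letting $t\to0$ and $A'\uparrow A$, we find
\begin{equation}\label{curl}
|\bar\partial r|\le8\,\Hu\res S_u .
\end{equation}
The chain rule applied to $|r|^2=1$ gives $\widetilde D_kr=ir\sigma_k$ with real measures $\sigma_1,\sigma_2$. Therefore
$$
2\bar\partial r=ir(\sigma_1+i\sigma_2)+(r^+-r^-)\,\nu_r\,\Hu\res S_r ,
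$$
and \eqref{curl} forces $\sigma_1=\sigma_2=0$ and $\Hu(S_r\setminus S_u)=0$. Put $q(x)=u(x)-r(x)x$. The pair $(r,q)$ has no diffuse derivative, and its jump set is $S_u$ up to an $\Hu$-null set. Theorem \ref{bv}(c) concludes the proof.
\end{proof}

\section{Upper estimates for opening cracks}

One construction covers straight cracks, broken lines and triple points, with arbitrary normals away from the triple points.

\begin{definition}\label{poly}
A map $u$ is \emph{polygonal} if it equals distinct rigid motions $u^h$ on finitely many disjoint open sets $\Omega_h\subset\Omega$, and the following hold.

{\rm(a)} The set $\Sigma=\Omega\setminus\bigcup_h\Omega_h$ lies in a finite union of segments and coincides with $S_u$ up to finitely many points. Moreover $\Hu(\overline\Sigma\cap\partial\Omega)=0$.

{\rm(b)} Every point lies in at most two of the sets $\overline\Omega_h$, except for finitely many \emph{triple points} $x_0\in\Omega$. Near these, the partition consists of three sectors of angle $2\pi/3$ bounded by rays in lattice directions.

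A triple point is \emph{positive} if the three values $u^h(x_0)$, listed in the counterclockwise order of the sectors, form a positively oriented triangle.
\end{definition}

\begin{proposition}\label{up}
Let $u$ be polygonal, with all triple points positive, and let the crack open with margin $\delta>0$. Then $\Gamma\hbox{-}\lim_\e E_\e(u)=\F(u)$. The same holds with $\delta=0$ if $u$ consists of two rigid motions with the same rotation.
\end{proposition}

\begin{proof}
By Proposition \ref{comp} we only need a recovery sequence. Set $u_\e(j)=u(j+\xi_\e)$, where $\xi_\e\to0$ is so small that the finitely many bonds and triangles remain in $\Omega$ after translation by $\xi_\e$. We choose $\xi_\e$ generically, so that no translated node lies on the segments of Definition \ref{poly} and no translated bond contains one of their endpoints or crossings. Clearly $u_\e\to u$. From now on we work on the translated lattice, with $\e$ small.

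\smallskip
\emph{Triple points.} The three lines in lattice directions through a triple point $x_0$ determine six cones. The vertices of the triangle containing $x_0$ lie in alternate cones, hence one in each sector. The image of this triangle converges to the triangle with vertices $u^h(x_0)$, and so is positively oriented.

A triangle that meets two of the rays from $x_0$ also meets the line of the third, which separates them. A triangle is the intersection of three strips parallel to these lines, so such a triangle contains $x_0$. Consequently every other triangle, and every bond, meets at most two sets $\Omega_h$. (Away from triple points this follows from (b) by compactness.)

\smallskip
\emph{The other triangles.} If all three vertices lie in one $\Omega_h$, the triangle is moved rigidly. Otherwise call the two sets $\Omega^\pm$ and the motions $u^\pm$, with vertices $j,k\in\Omega^-$ and $l\in\Omega^+$. Let $n$ be as in \eqref{det}.

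The bond $[j,l]$ passes from $\Omega^-$ to $\Omega^+$ at some $x'\in\Sigma$, where $\langle l-j,\nu_u(x')\rangle>0$. So $\langle l-j,n'\rangle>0$ for some $n'\in\Nor(\nu_u(x'))$. Likewise there are $x''\in[k,l]$ and $n''\in\Nor(\nu_u(x''))$ with $\langle l-k,n''\rangle>0$. The vectors $l-j$ and $l-k$ are $\e e^{\pm i\pi/6}n$. Hence, up to exchanging $j$ and $k$,
$$
n'\in\{n,e^{i\pi/3}n\},\qquad n''\in\{n,e^{-i\pi/3}n\},
$$
and $n$ is one of $n'$, $n''$, $n'+n''$. Using \eqref{open} at $x'$ and $x''$, where it holds by continuity, we get
$$
\langle u^+(l)-u^-(j),R^-n\rangle=\langle u^+(l)-u^-(l),R^-n\rangle+\frac{\sqrt3}2\e
\ge\delta-2\e|R^+-R^-|+\frac{\sqrt3}2\e .
$$
This is positive under either hypothesis, so $u_\e$ is admissible.

\smallskip
\emph{Energy.} Only bonds with endpoints in different sets $\Omega_h$ contribute. Each contributes $\e(J_\infty+o(1))$, because $|u^+-u^-|$ is bounded away from $0$ on $\Sigma$. The bonds parallel to $\eta$ cross a segment with normal $\nu$ at points of an arithmetic progression of step $\sqrt3\e/(2|\langle\nu,\eta\rangle|)$. Counting the points that lie in the compact set $\overline\Sigma$ gives
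$$
\limsup_\e E_\e(u_\e)\le\int_{\overline\Sigma}\varphi(\nu)\,d\Hu=\F(u).
$$
\end{proof}

The cases without a uniform margin follow by perturbing the rigid motions.

\begin{proposition}\label{up2}
Let $u$ be polygonal and let the crack open with margin $0$. Then $\Gamma\hbox{-}\lim_\e E_\e(u)=\F(u)$ in each of the following cases.

{\rm(a)} There are two rigid motions, $R^+\ne-R^-$, and either $\Sigma$ is connected or $\Omega^\pm$ are the intersections of $\Omega$ with complementary half-planes.

{\rm(b)} The sets $\Omega_h$ are the intersections of $\Omega$ with the three sectors of a positive triple point $x_0$, and the inequalities \eqref{open} for the three interfaces are strict at $x_0$.
\end{proposition}

\begin{proof}
The $\Gamma$-limsup is lower semicontinuous. It thus suffices to obtain a positive margin by arbitrarily small changes of the $u^h$, keeping the partition fixed. In case (b), replace $u^h$ by $u^h+t\,u^h(x_0)$ with $t>0$. This gives a positive margin, and the triple point stays positive.

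In case (a) we may assume $R^+\neq R^-$, by Proposition \ref{up}. The two motions then agree at exactly one point $c$. After composing with a rigid motion and possibly exchanging the labels, $u^\pm(x)=e^{\pm i\alpha}(x-c)$ with $0<\alpha<\pi/2$. The jump is $2i\sin\alpha\,(x-c)$, so \eqref{open} says that
\begin{equation}\label{angle}
i(x-c)\hbox{ forms an angle at most }\tfrac\pi2-\alpha\hbox{ with each }n\in\Nor(\nu_u(x)).
\end{equation}
Replacing $\alpha$ by a slightly smaller $\beta$ in $u^\pm$ gives the margin $2\sin\beta\,\sin(\alpha-\beta)\,|x-c|$ at $x$. This suffices if $c\notin\overline\Sigma$.

Let $c\in\overline\Sigma$. Orient $\Sigma$ by $-i\nu_u$. By \eqref{angle}, $|x-c|$ strictly increases along $\Sigma$. We claim that near $c$ the set $\Sigma$ lies on a single ray from $c$. For half-planes this follows from the monotonicity. Suppose that $\Sigma$ is connected. Around a vertex in $\Omega$, incoming and outgoing segments alternate, because $\Omega^+$ and $\Omega^-$ do. The vertex is not $c$, where all would be outgoing. The tangent to the circle about $c$ through the vertex separates the incoming segments from the outgoing ones, so there is just one of each. Hence $\Sigma$ is an arc starting at $c$, which proves the claim.

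On this ray $i(x-c)$ is a positive multiple of the normal $\nu_0$. By \eqref{angle}, $\langle\nu_0,e^{\pm i\beta}n\rangle>0$ for $n\in\Nor(\nu_0)$. Adding $t\nu_0$ to the modified $u^+$, with $t>0$ small, therefore gives a positive margin near $c$ and preserves one elsewhere.
\end{proof}

\begin{remark}\rm
Propositions 4.1 and 4.2 of \cite{BG} are Proposition \ref{up2}(a) with coordinate normals. Their Proposition 4.3 is Proposition \ref{up} for a straight crack, and their Proposition 4.4 is contained in Proposition \ref{up2}(b).
\end{remark}

\section{Necessity of the opening condition}

Let $u_\e\to u$ have bounded energy. Let $\mu_\e$ be the measure with mass $\e J(|a_e|)$ at the midpoint of each bond $e$, and assume that $\mu_\e$ converges weakly$^*$ to $\mu$. At $\Hu$-almost every $x_0\in S_u$, two sets of the partition blow up to half-planes and
$$
\frac{d\mu}{d\,\Hu\res S_u}(x_0)=\lim_{\rho\to0}\frac{\mu(B_\rho(x_0))}{2\rho}.
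$$

\begin{proposition}\label{nec}
If at such a point $x_0$ this density is at most $\varphi(\nu_u(x_0))$, then the crack opens at $x_0$ with margin $0$. In particular,
$$
\langle u^+(x_0)-u^-(x_0),R^\pm\nu_u(x_0)\rangle\ge0 .
$$
\end{proposition}

\begin{proof}
Write $\nu=\nu_u(x_0)$ and $u^\pm=u^\pm(x_0)$. By symmetry we only treat $R^-$. The diameter orthogonal to $\nu$ splits $B=B_\rho(x_0)$ into half-discs $B^\pm$. Let $\rho\to0$ along radii with $\mu(\partial B)=0$. With $w_\e$ and $r_\e$ as in the proof of Proposition \ref{comp}, choose $\e=\e(\rho)$ so small that $N=\rho/\e\to+\infty$ and
\begin{gather}
\sum_{e\subset B}J(|a_e|)\le(2\varphi(\nu)+o(1))N,\label{budget}\\
\int_{B^\pm}\bigl(|u_\e-u^\pm|+|w_\e-u^\pm|+|r_\e-R^\pm|\bigr)dx=o(\rho^2).\label{blow}
\end{gather}
In particular $u_\e=u^\pm+o(1)$ at all but $o(N^2)$ nodes of $B^\pm$. Here and below, $o(1)$ is uniform over the nodes and bonds concerned.

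\smallskip
\emph{Step 1: one bond per line uses up the energy.}
For each $\eta\in\Dir$ with $\langle\eta,\nu\rangle>0$, the diameter is crossed by $\frac4{\sqrt3}\langle\eta,\nu\rangle N+O(1)$ lattice lines parallel to $\eta$. A line crossing at distance at least $\gamma\rho$ from its ends has at least $\gamma N-1$ nodes in each half-disc. So all but $o(N)$ of these lines contain a node of $B^-$ with value $u^-+o(1)$ and a node of $B^+$ with value $u^++o(1)$.

On each such line, \emph{select} a most stretched bond between two such nodes. There are at most $2N$ bonds between them, so the selected one has $|a_e|\ge(|u^+-u^-|-o(1))/(2\rho)\to+\infty$. The selected bonds thus contribute $(2\varphi(\nu)+o(1))N$ to \eqref{budget}, and
\begin{equation}\label{rest}
\sum_{e\subset B\ \rm not\ selected}J(|a_e|)=o(N),\qquad\hbox{hence}\qquad\sum_{T\subset G\cap B}d_T^2=o(N).
\end{equation}
Only $o(N)$ bad bonds in $B$ are unselected. So, with $o(N)$ exceptions, a bad bond in $B$ is selected and is the only bad bond of its line in $B$. Along that line $u_\e$ varies by $O(\rho)$ on either side of the bond. The bond can therefore be written as $[j,l]$ with
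\begin{equation}\label{reg}
u_\e(j)=u^-+o(1),\qquad u_\e(l)=u^++o(1),\qquad\langle l-j,\nu\rangle>0 .
\end{equation}

\emph{Step 2: the lip of the crack.}
Take $\psi\in C_c^1(\C;[0,1])$ equal to $1$ near $u^-$ and to $0$ near $u^+$. Take $\zeta\in C^1_c(B_1(0))$, nonnegative and with integral $1$ on the diameter orthogonal to $\nu$. Set
$$
\phi(x)=\frac1\rho\,\zeta\Bigl(\frac{x-x_0}\rho\Bigr)\psi(u_\e(x)).
$$
Let $e=[j,k]\subset\partial G$ be a bond on which $\phi\not\equiv0$. It is a good side of a bad triangle in $B$, and $n$ points towards the third vertex $l$. There are $O(N)$ such bonds. For all but $o(N)$ of them, every bad side of the triangle is of type \eqref{reg}. Since $e$ is good and one of the other sides has $|a|\to+\infty$, both other sides are bad. By the choice of $\psi$, it is $j$ and $k$ that have values near $u^-$.

It follows that $l-j$ and $l-k$, which are $\e e^{\pm i\pi/6}n$, both have positive scalar product with $\nu$. This means that $n$ forms an angle less than $\pi/3$ with $\nu$. Together with \eqref{det}, we obtain
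\begin{equation}\label{lip}
n\in\Nor(\nu),\qquad\langle u^+-u^-,a_en\rangle\ge-o(1).
\end{equation}

Consider the image of the measure $\phi\,\Hu\res\partial G$ under the map $(a,n)$. Each bond carries mass $O(1/N)$. These measures are therefore bounded and supported in a fixed compact set, and a subsequence converges to a positive measure $\lambda$. By \eqref{rest}, (ii) and \eqref{lip}, $\lambda$ is concentrated on
\begin{equation}\label{supp}
\{(a,n):\ |a|=1,\ n\in\Nor(\nu),\ \langle u^+-u^-,an\rangle\ge0\}.
\end{equation}

\emph{Step 3: three moments.}
On $G$ we have $|\phi|\le C/\rho$ and $|\nabla\phi|\le C/\rho^2$. By \eqref{rest} and the Cauchy--Schwarz inequality, the error in Lemma \ref{gg} is $o(1)+o(N^{-1/2})$. The derivative of $\psi(u_\e)$ is bounded on $G$, so it contributes $O(\rho)$ to $\int_Gr_\e^m\nabla\phi$. By \eqref{blow}, the lemma gives in the limit
$$
\int a^mn\,d\lambda=(R^-)^m\int_{\{\langle y,\nu\rangle<0\}}\nabla\zeta\,dy=(R^-)^m\,\nu\qquad(m=-1,0,1).
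$$
On the unit circle $|a-R^-|^2=2-a/R^--R^-/a$, and so
$$
\int|a-R^-|^2\,n\,d\lambda=2\nu-\nu-\nu=0 .
$$
Take the scalar product with $\nu$. Since $\langle n,\nu\rangle>1/2$ on the set \eqref{supp}, we get $a=R^-$ $\lambda$-almost everywhere. The identity $\int n\,d\lambda=\nu$ shows that each $n\in\Nor(\nu)$ carries positive mass. Thus $(R^-,n)$ belongs to the set \eqref{supp} for every $n\in\Nor(\nu)$, as required. The last assertion follows because $\nu$ is a positive combination of these $n$.
\end{proof}

\begin{remark}\rm
For $\nu\notin\Nor$ we have obtained the inequalities for both adjacent coordinate normals. This is the conjecture of \cite[Remark 6.2]{BG}, with margin $0$. By Proposition \ref{up2}, a positive margin is not necessary.

Suppose now that $u_\e\to u$ and $E_\e(u_\e)\to\F(u)$. Proposition \ref{comp}, applied in open subsets of $\Omega$, gives $\mu\ge\varphi(\nu_u)\Hu\res S_u$. Comparing total masses gives equality, so the crack opens. For the two-motion geometries of Proposition \ref{up2}(a), condition \eqref{open} with $\delta=0$ is therefore necessary and sufficient for $\Gamma\hbox{-}\lim_\e E_\e(u)=\F(u)$.
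\end{remark}

\section{Conclusions}

The two difficult steps of the analysis both follow from the integration by parts of Lemma \ref{gg}:

$\bullet$ when the energy is bounded, so are its boundary and error terms, and the rotations converge strongly to a $BV$ field;

$\bullet$ when the energy density is minimal, its error vanishes under blow-up, and the boundary term determines the rotations and normals along the crack.

We have not addressed the value of the $\Gamma$-limit on cracks that do not open, for which \cite[Section 5]{BG} gives examples of non-local effects. The method is two-dimensional, since it uses complex multiplication.

\section*{Appendix: cracks accumulating at the boundary}

The condition $\Hu(\overline\Sigma\cap\partial\Omega)=0$ cannot be dropped for general bounded open sets. Let $Q=(-1,1)^2$ and $I=(-1,1)\times\{0\}$. Let $U\subset I$ be relatively open, of length less than $1$, and contain all rational points of $I$. Take $\Omega=(Q\setminus I)\cup U$ and $u(x)=x+i\chi_{\{x_2>0\}}$. The crack is straight and opens with margin $1$, and $\F(u)=2J_\infty\Hu(U)<2J_\infty$.

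For rational $\e$, every non-horizontal bond of $Q$ lies in $\Omega$, and $4/\e+O(1)$ non-horizontal lattice lines cross $I$. Let $u_\e\to u$ have bounded energy and fix a small $t>0$. Since $w_\e\to u$ in measure, all but $o(1/\e)$ of these lines contain two nodes within distance $t$ of $I$ whose values differ by at least $1/2$. Each such line contains a bond with $|a_e|\ge1/(Ct)$. Letting $t\to0$, we find $\liminf E_\e(u_\e)\ge4J_\infty>\F(u)$ along rational $\e$.

\begin{thebibliography}{99}

\bibitem{AG} A. Acharya and J. Ginster, Rotations with constant curl are constant. arXiv:2007.00331.

\bibitem{ABG} L. Ambrosio, A. Braides and A. Garroni, Special functions with bounded variation and with weakly differentiable traces on the jump set. \emph{NoDEA} 5 (1998), 219--243.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

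\bibitem{BP} A. Bobenko and U. Pinkall, Discrete isothermic surfaces. \emph{J. Reine Angew. Math.} 475 (1996), 187--208.

\bibitem{BG} A. Braides and M.S. Gelli, Asymptotic analysis of microscopic impenetrability constraints for atomistic systems. arXiv:1505.02919; \emph{J. Mech. Phys. Solids} 96 (2016), 235--251.

\bibitem{BG2} A. Braides and M.S. Gelli, Analytical treatment for the asymptotic analysis of microscopic impenetrability constraints for atomistic systems. \emph{ESAIM: M2AN} 51 (2017), 1903--1929.

\bibitem{CGP} A. Chambolle, A. Giacomini and M. Ponsiglione, Piecewise rigidity. \emph{J. Funct. Anal.} 244 (2007), 134--153.

\bibitem{DKMO} A. DeSimone, R.V. Kohn, S. M\"uller and F. Otto, A compactness result in the gradient theory of phase transitions. \emph{Proc. Roy. Soc. Edinburgh A} 131 (2001), 833--844.

\bibitem{FS} M. Friedrich and B. Schmidt, An atomistic-to-continuum analysis of crystal cleavage in a two-dimensional model problem. arXiv:1108.3696.

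\bibitem{FJM} G. Friesecke, R.D. James and S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{FT} G. Friesecke and F. Theil, Validity and failure of the Cauchy--Born hypothesis in a two-dimensional mass-spring lattice. \emph{J. Nonlinear Sci.} 12 (2002), 445--478.

\bibitem{KLLR} G. Kitavtsev, G. Lauteri, S. Luckhaus and A. R\"uland, A compactness and structure result for a discrete multi-well problem with $SO(n)$ symmetry in arbitrary dimension. arXiv:1711.08271.

\bibitem{LL} G. Lauteri and S. Luckhaus, Geometric rigidity estimates for incompatible fields in dimension $\ge3$. arXiv:1703.03288.

\bibitem{LPS} G. Lazzaroni, M. Palombaro and A. Schl\"omerkemper, A discrete to continuum analysis of dislocations in nanowire heterostructures. arXiv:1308.3505.

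\bibitem{MSZ} S. M\"uller, L. Scardia and C.I. Zeppieri, Geometric rigidity for incompatible fields and an application to strain-gradient plasticity. \emph{Indiana Univ. Math. J.} 63 (2014), 1365--1396.

\bibitem{NM} P. Neff and I. M\"unch, Curl bounds Grad on $SO(3)$. \emph{ESAIM: COCV} 14 (2008), 148--159.

\end{thebibliography}

\end{document}
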